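\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathcal H}

\begin{document}

\title[Decay for the Benjamin-Ono equation]{A short proof of two decay theorems for the
Benjamin-Ono equation in weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fonseca, Linares and Ponce showed that two distinct solutions of the Benjamin-Ono equation can have a
difference which stays in $L^2(|x|^8dx)$, and that a non-zero solution can belong to this space at two
different times. We deduce both theorems from one fact: for data in $H^4(\R)\cap L^2(|x|^8dx)$, the function
$x^4u(x,t)$ is, modulo $L^2(\R)$, an explicit polynomial of degree at most one in $x$. The proof consists of
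one elementary linear lemma, applied four times. It uses neither Calder\'on commutator estimates nor any
previous result in weighted spaces, and in the second theorem it requires one derivative less.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

We consider real valued solutions of the initial value problem (IVP) for the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\begin{cases}
\partial_t u+\Hi\partial_x^2u+u\partial_xu=0,\qquad t,x\in\R,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, and $\Hi$ is the Hilbert transform,
$$
\Hi f(x)=\frac1\pi\,\text{p.v.}\int\frac{f(y)}{x-y}\,dy,\qquad
\widehat{\Hi f}(\xi)=-i\,\text{sgn}(\xi)\widehat f(\xi).
$$

The equation goes back to the work of Benjamin \cite{Be} and Ono \cite{On} on internal waves. The IVP
\eqref{BO} is globally well posed in $H^s(\R)$ for $s\geq0$ by \cite{IoKe}, and for $s>-1/2$ by \cite{KLV}.
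The only result on the equation that we shall use is the following classical one.

\begin{TA}[\cite{Io1}, \cite{ABFS}]
Let $s\geq4$ and let $u_0\in H^s(\R)$ be real valued. Then \eqref{BO} has a unique solution
$u\in C(\R:H^s(\R))$, and $\|u(t)\|_2=\|u_0\|_2$ for all $t$.
\end{TA}

Spatial decay will be measured in the spaces
$$
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx),\qquad \dot Z_{s,r}=\{f\in Z_{s,r}:\widehat f(0)=0\}.
$$
Since the symbol $\xi|\xi|$ is not smooth at the origin, the flow preserves only a limited amount of decay.
This was discovered by Iorio \cite{Io1}, \cite{Io2}, who treated integer $r$. The sharp thresholds are due to
Fonseca and Ponce. We recall part of their result, for context only.

\begin{TB}[\cite{FP}]
(i) For $s\geq\max\{r,1\}$, the flow of \eqref{BO} preserves $Z_{s,r}$ if $0\leq r<5/2$, and
$\dot Z_{s,r}$ if $5/2\leq r<7/2$.

(ii) A solution $u\in C(\R:\dot Z_{3,3})$ which lies in $Z_{7/2,7/2}$ at three different times vanishes
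identically.
\end{TB}

Two questions about part (ii) were raised by Fonseca, Linares and Ponce in \cite{FLP}: does it hold for the
difference of two solutions, and would two times suffice? They proved that both answers are negative. Our
purpose is to give a simpler proof of their two theorems, which we state in a slightly stronger form.

\begin{theorem}\label{T1}
Let $u_1,u_2$ be the solutions of \eqref{BO} with data $u_{1,0},u_{2,0}\in Z_{4,4}$, and assume that
\begin{equation}\label{same}
\int u_{1,0}\,dx=\int u_{2,0}\,dx,\quad \int xu_{1,0}\,dx=\int xu_{2,0}\,dx,\quad
\|u_{1,0}\|_2=\|u_{2,0}\|_2.
\end{equation}
Then $u_1,u_2\in C(\R:Z_{4,2})$ and $u_1-u_2\in C(\R:Z_{4,4})$. In particular, there are two distinct
non-zero solutions in $C(\R:Z_{4,2})$ whose difference is in $L^\infty([-T,T]:Z_{4,4})$ for every $T>0$.
\end{theorem}

\begin{theorem}\label{T2}
Let $s\geq4$, let $u_0\in\dot Z_{s,4}$ with $\int xu_0\,dx\neq0$, and set
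$$
t^*=-\frac4{\|u_0\|_2^2}\int xu_0(x)\,dx.
$$
Then the solution of \eqref{BO} belongs to $C(\R:\dot Z_{s,r})$ for $1\leq r<7/2$, and
$$
u(\cdot,t^*)\in\dot Z_{s,4}.
$$
If $t\notin\{0,t^*\}$, then $|x|^{7/2}u(\cdot,t)\notin L^2(\R)$.
\end{theorem}

Both will be read off from the following description of the solution at spatial infinity.

\begin{theorem}\label{T3}
Let $u_0\in Z_{4,4}$. Then the solution of \eqref{BO} belongs to $C(\R:Z_{4,2})$, its integral over $\R$ does
not depend on $t$, and
\begin{equation}\label{main}
x^4u(x,t)+a(t)\,x+b(t)\in C(\R:L^2(\R)),
\end{equation}
where
\begin{equation}\label{ab}
a(t)=\frac{2t}\pi\int u_0\,dx,\qquad
b(t)=\frac6\pi\Big(t\int xu_0\,dx+\frac{t^2}4\|u_0\|_2^2\Big).
\end{equation}
\end{theorem}

\vskip.1in
\underline{Remarks}: (a) Theorem 1 of \cite{FLP} is the last assertion of Theorem \ref{T1}, and the
conditions \eqref{same} are taken from its proof. Theorem 2 of \cite{FLP} is the case $s=5$ of Theorem
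\ref{T2}, the assertion on $t\notin\{0,t^*\}$ being a remark there. It is also remarked in \cite{FLP} that
$s=4$ is the expected hypothesis.

\vskip.1in
(b) In \cite{FLP} the two theorems have separate proofs, and each starts from Theorem B (i). The first uses a
chain of energy estimates with truncated weights and a higher order Calder\'on commutator estimate. The second
expands four $\xi$-derivatives of the Duhamel formula, with $u\partial_xu$ as a forcing term, which costs the
fifth derivative. The latter method was applied to dispersion generalized equations in \cite{FLP2}, and by
Cunha \cite{Cu} to differences of their solutions, again with an additional derivative. For BO data with
stronger decay, refinements of Theorems \ref{T2} and \ref{T1} were obtained by Flores \cite{Fl} and Cunha
\cite{Cu}, respectively. We do not address these refinements.

\vskip.1in
(c) Our argument reads $u\partial_xu$ as the unknown $u$ times the potential $\partial_xu$, and multiplies the
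resulting linear equation by $x$, one power at a time. Each multiplication takes us from $H^{s+1}$ to $H^s$.
The only obstruction is a function of $t$ alone, created by the commutator of $x$ and $\Hi$. Instead of asking
that it vanish, we add its primitive to the unknown. The third and fourth multiplications produce $a(t)$ and
$b(t)$ in this way.

\vskip.1in
(d) Several ingredients are well known. The commutation of powers of $x$ with $\Hi\partial_x^2$ is used
throughout the subject, see \cite{FP}, \cite{FLP}, \cite{LP}, and it underlies the vector field
$x-2t\Hi\partial_x$, see \cite{NP}. Bounding $\partial_xu$ in $L^\infty$ is customary in weighted energy
estimates. The evolution of the first moment and its role in unique continuation come from \cite{Io2} and
\cite{FP}. Up to a numerical factor, $b(t)$ is the coefficient of the Dirac mass in
$\partial_\xi^4\widehat u$ computed in \cite{FLP} for $u_0\in\dot Z_{5,4}$. Finally, the truncation in Lemma
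\ref{L} below is the classical method of difference quotients, carried out in the frequency variable.

\vskip.1in
Section \ref{S2} contains the linear lemma. Theorem \ref{T3} is proved in Section \ref{S3}, and Theorems
\ref{T1} and \ref{T2} are derived from it in Section \ref{S4}.

\section{Preliminary Estimates}\label{S2}

We write $\|\cdot\|_{s,2}$ for the norm of $H^s(\R)$, and $X^s=C(\R:H^s(\R))$. Fix a solution $u\in X^4$ of
\eqref{BO}. For $v\in X^0$, possibly complex valued, define in the sense of distributions
$$
Pv=\partial_tv+\Hi\partial_x^2v+(\partial_xu)\,v.
$$
The BO equation says that $Pu=0$. We begin with three standard facts.

First, let $s\in\{0,1,2,3\}$. The group $e^{-t\Hi\partial_x^2}$ is unitary on $H^s(\R)$, and
$\|(\partial_xu)v\|_{s,2}\leq c\|u\|_{4,2}\|v\|_{s,2}$. So if $v,Pv\in X^s$, Duhamel's formula and Gronwall's
inequality give
\begin{equation}\label{lin}
\sup_{|t|\leq T}\|v(t)\|_{s,2}\leq c_T\Big(\|v(0)\|_{s,2}+\int_{-T}^T\|Pv(t)\|_{s,2}\,dt\Big).
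\end{equation}

Second, since $\frac x{x-y}=\frac y{x-y}+1$,
\begin{equation}\label{xH}
x\,\Hi f=\Hi(xf)+\frac1\pi\int f\,dx\qquad\text{whenever } f,\,xf\in L^2(\R).
\end{equation}

Third,
\begin{equation}\label{data}
f\in Z_{4,4}\quad\text{implies}\quad x^jf\in H^{4-j}(\R),\qquad j=1,2,3,4.
\end{equation}
Indeed, on $I=[n,n+1]$ one has the usual inequality for intermediate derivatives \cite[Theorem 5.2]{AF},
$$
\lambda^{4-k}\|\partial_x^kf\|_{L^2(I)}\leq
c\big(\|\partial_x^4f\|_{L^2(I)}+\lambda^4\|f\|_{L^2(I)}\big),\qquad\lambda\geq1,\quad0\leq k\leq4.
$$
Take $\lambda=1+|n|$, square, and sum over $n\in\mathbb Z$. This gives
$(1+|x|)^{4-k}\partial_x^kf\in L^2(\R)$, and \eqref{data} follows by the Leibniz rule.

\vskip.1in
The next lemma allows us to multiply by $x$.

\begin{lemma}\label{L}
Let $s\in\{0,1,2,3\}$, $v\in X^{s+1}$, and $\alpha=\alpha(t)\in C^1(\R)$ with $\alpha(0)=0$. Assume that
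$$
xv(\cdot,0)\in H^s(\R)\qquad\text{and}\qquad g:=xPv+\alpha'\in X^s.
$$
Then $w:=xv+\alpha$ belongs to $X^s$, and
\begin{equation}\label{Pw}
Pw=g+\alpha\,\partial_xu+2\Hi\partial_xv.
\end{equation}
\end{lemma}

\begin{proof}
For $0<h\leq1$ let
$$
\sigma_h(x)=\frac{e^{ihx}-1}{ihx}=\frac1h\int_0^he^{ix\xi}\,d\xi,\qquad
w_h=\sigma_hw=\frac{e^{ihx}-1}{ih}\,v+\alpha\,\sigma_h.
$$
Since $\widehat{\sigma_h}=\frac{2\pi}h\chi_{[0,h]}$, we have $w_h\in X^s$. The operator $\Hi\partial_x^2$ has
symbol $i\xi|\xi|$, and multiplication by $e^{ihx}$ shifts frequencies by $h$. Therefore
\begin{equation}\label{Pwh}
Pw_h=\sigma_h\,(g+\alpha\,\partial_xu)+e^{ihx}R_hv+\alpha\,\Hi\partial_x^2\sigma_h,
\end{equation}
where $R_h$ is the Fourier multiplier with symbol $\big((\xi+h)|\xi+h|-\xi|\xi|\big)/h$.
As $h\downarrow0$ we have the following.

\begin{itemize}
\item[(i)] The functions $\sigma_h$ and $e^{ihx}$ tend to $1$ pointwise, and for $k\geq0$ their $k$-th
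derivatives are bounded by $h^k$. So, as multiplication operators on $H^s(\R)$, they are uniformly bounded and
tend strongly to the identity.
\item[(ii)] The symbol of $R_h$ is bounded by $2|\xi|+1$ and tends to $2|\xi|$. So the operators
$R_h:H^{s+1}(\R)\to H^s(\R)$ are uniformly bounded and tend strongly to $2\Hi\partial_x$.
\item[(iii)] By Plancherel's theorem, $\|\Hi\partial_x^2\sigma_h\|_{s,2}\leq c\,h^{3/2}$.
\end{itemize}

By dominated convergence, $Pw_h$ tends to the right hand side of \eqref{Pw} in $L^1([-T,T]:H^s(\R))$ for every
$T>0$. Also $w_h(0)=\sigma_h\,xv(0)\to xv(0)$ in $H^s(\R)$. Applying \eqref{lin} to $w_h-w_{h'}$, we see that
$w_h$ converges in $C([-T,T]:H^s(\R))$. The limit is $w$, because $\sigma_h\to1$ pointwise. Hence $w\in X^s$,
and \eqref{Pw} follows by passing to the limit in \eqref{Pwh} in the sense of distributions.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S3}

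By Theorem A, $u\in X^4$. With $a,b$ as in \eqref{ab}, set
$$
v_0=u,\qquad v_1=xv_0,\qquad v_2=xv_1,\qquad v_3=xv_2+a,\qquad v_4=xv_3+b.
$$
We shall obtain $v_j\in X^{4-j}$, for $j=1,2,3,4$ in turn, from Lemma \ref{L} with $v=v_{j-1}$ and $s=4-j$.
The hypothesis at $t=0$ is always given by \eqref{data}, so only the hypothesis on $g$ has to be checked. For
this we use \eqref{xH} together with
\begin{equation}\label{xd}
x\,\partial_xv_j=\partial_xv_{j+1}-v_j.
\end{equation}
Note that once $v_j,v_{j+1}\in X^1$, the identity \eqref{xd} shows that $\partial_xv_j(t)\in L^1(\R)$, so that
$\int\partial_xv_j\,dx=0$.

\vskip.1in
\underline{Step 1}. Since $Pu=0$, the lemma applies with $\alpha=0$ and $g=0$. It gives
$$
v_1\in X^3,\qquad Pv_1=2\Hi\partial_xu.
$$

\underline{Step 2}. By \eqref{xH} and \eqref{xd}, $xPv_1=2\Hi(\partial_xv_1-u)\in X^2$. The lemma with
$\alpha=0$ gives
$$
v_2\in X^2,\qquad Pv_2=\Hi(4\partial_xv_1-2u).
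$$
In particular $u\in C(\R:Z_{4,2})$, so $u$, $xu$ and $u^2$ belong to $C(\R:L^1(\R))$. By \eqref{BO},
$$
\widehat u(\xi,t)=\widehat u_0(\xi)
-i\xi\int_0^t\Big(|\xi|\,\widehat u(\xi,t')+\frac12\widehat{u^2}(\xi,t')\Big)dt',
$$
where the integrand is continuous in $(\xi,t')$. Taking the value and the $\xi$-derivative at $\xi=0$, and
using the conservation of the $L^2$ norm, we recover the known identities
$$
\int u(x,t)\,dx=\int u_0\,dx,\qquad\int xu(x,t)\,dx=\int xu_0\,dx+\frac t2\|u_0\|_2^2.
$$
In other words,
\begin{equation}\label{mom}
a'(t)=\frac2\pi\int u(x,t)\,dx,\qquad b'(t)=\frac6\pi\int v_1(x,t)\,dx.
\end{equation}

\underline{Step 3}. By \eqref{xH}, \eqref{xd} and \eqref{mom},
$$
xPv_2+a'=\Hi(4\partial_xv_2-6v_1)\in X^1.
$$
The lemma with $\alpha=a$ gives
$$
v_3\in X^1,\qquad Pv_3=6\Hi(\partial_xv_2-v_1)+a\,\partial_xu.
$$

\underline{Step 4}. By the same three identities,
$$
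xPv_3+b'=6\Hi(\partial_xv_3-2v_2)+a\,(\partial_xv_1-u)\in X^0.
$$
The lemma with $\alpha=b$ gives $v_4\in X^0$. Since $v_4=x^4u+ax+b$, this is \eqref{main}. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T3}, $u_1,u_2\in C(\R:Z_{4,2})$. By \eqref{same}, the two solutions have the same functions
$a$ and $b$. Subtracting the two instances of \eqref{main} gives $x^4(u_1-u_2)\in C(\R:L^2(\R))$, so
$u_1-u_2\in C(\R:Z_{4,4})$. For the last assertion take
$$
u_{1,0}=-u_{2,0}=\partial_x^2\big(e^{-x^2}\big).
$$
These data are distinct and non-zero, they have the same $L^2$ norm, and the four integrals in \eqref{same}
vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem A, $u\in C(\R:H^s(\R))$, and by Theorem \ref{T3}, $\widehat u(0,t)=0$ for all $t$. In \eqref{ab} we
now have
$$
a\equiv0,\qquad b(t)=\frac3{2\pi}\,\|u_0\|_2^2\;t\,(t-t^*).
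$$
Thus \eqref{main} at $t=t^*$ says that $x^4u(\cdot,t^*)\in L^2(\R)$, and so $u(\cdot,t^*)\in\dot Z_{s,4}$.

For the remaining assertions write, for $|x|\geq1$ and $r\leq4$,
$$
|x|^ru=|x|^{r-4}\big(x^4u+b(t)\big)-b(t)\,|x|^{r-4}.
$$
By \eqref{main}, the first term on the right is continuous in $t$ with values in $L^2(\{|x|\geq1\})$. The
function $|x|^{r-4}$ lies in this space exactly when $r<7/2$. Hence $u\in C(\R:\dot Z_{s,r})$ for
$1\leq r<7/2$, while $|x|^{7/2}u(\cdot,t)\in L^2(\R)$ forces $b(t)=0$, that is, $t\in\{0,t^*\}$.
\end{proof}

\end{document}
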